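# Padé–Chebyshev approximants of multivalued functions: a short proof by Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Gonchar–Rakhmanov–Suetin theorem on nonlinear Padé–Chebyshev approximants. It covers the extremal compact set, the rate of convergence, and the distribution of poles and interpolation points. Neither Stahl's theorem nor the Gonchar–Rakhmanov theorem is assumed. Their convergence theory is replaced by one observation: a maximum of two subharmonic functions, formed from the Padé denominator and the remainder, is subharmonic across the extremal arcs and is therefore constant.

## 1. Introduction

### 1.1. The theorem

Let $E=[-1,1]$, and let $\Sigma\subset\overline{\mathbb C}\setminus E$ be finite. Throughout, $f$ is real and holomorphic on $E$, continues meromorphically along every path in $\overline{\mathbb C}\setminus\Sigma$, and is not single-valued there. This includes the class $\mathscr F(E)$ of [6]. Nothing is assumed about the number of branches or their growth near $\Sigma$.

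Write $f=\sum c_k(f)T_k$, where $T_k(\cos\theta)=\cos k\theta$. The *nonlinear Padé–Chebyshev approximant* $F_n$ is a quotient of polynomials of degree at most $n$, holomorphic on $E$, with
$$c_k(F_n)=c_k(f),\qquad 0\le k\le 2n.$$
It need not exist for every $n$. As in [6], limits are taken over those $n$ for which it exists.

A compact set $K\subset\overline{\mathbb C}\setminus E$ is *admissible* if its complement is connected and $f$ extends to it as a single-valued meromorphic function. Let $V^\mu(z)=-\int\log|z-t|\,d\mu(t)$ and $I(\mu)=\int V^\mu d\mu$. Let $G_K^\mu$ be the Green potential of $\mu$ in $\overline{\mathbb C}\setminus K$. Put
$$J(K)=\min_\mu\int\bigl(V^\mu+G_K^\mu\bigr)\,d\mu ,$$
the minimum being over probability measures on $E$. The minimizer $\lambda_K$ is unique, and it is characterized by the constancy of $V^\mu+G^\mu_K$ on $E$.

**Theorem** (Gonchar, Rakhmanov and Suetin [6, Theorems 1 and 2]).

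**(a)** *There is an admissible set $F$ that maximizes $J$, such that every maximizer is the union of $F$ and a polar set. It consists of finitely many analytic arcs, together with any points of $\Sigma$ at which the branch of $f$ off these arcs has an isolated essential singularity. With $\lambda=\lambda_F$, the $S$-property*
$$\frac{\partial G_F^\lambda}{\partial n_+}=\frac{\partial G_F^\lambda}{\partial n_-}$$
*holds on the open arcs.*

**(b)** *On every compact subset of $\overline{\mathbb C}\setminus(E\cup F)$,*
$$|f-F_n|^{1/n}\longrightarrow e^{-2G_F^\lambda}<1\quad\text{in capacity}.$$
*Also, $F_n\to f$ in capacity on compact subsets of $\overline{\mathbb C}\setminus F$.*

**(c)** *The counting measure of the poles of $F_n$, divided by $n$, tends weakly to the balayage of $\lambda$ onto $F$. The function $f-F_n$ has at least $2n+1$ zeros on $E$. For any choice of at least $2n+1$ of them, their counting measure divided by $2n$ tends weakly to $\lambda$.*

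The paper [6] works with compact sets that are regular for the Dirichlet problem, which implicitly excludes the isolated points in (a). When there are none, $F$ is the unique regular maximizer, as stated there.

### 1.2. Earlier proofs

The proof in [6] reduces $F_n$ to an ordinary Padé approximant, following Suetin and Geddes (see [4] and [6, §4.1]). It then quotes Stahl's convergence theorem [15, 16]. For (c), it analyses two coupled systems of orthogonality relations and quotes the Gonchar–Rakhmanov theorem [5, Theorem 3]. The $S$-property comes from Hadamard's variational formula; see also [9].

Most of the difficulty lies in the two quoted theorems. The shortest proof of Stahl's convergence theorem that I know is Suetin's [17], which uses the maximum principle instead of orthogonality. It takes the existence of the extremal set as given. Its theorem concerns algebraic functions with square-root branch points whose extremal set consists of disjoint arcs, so it does not cover the class above.

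For finite singular sets, Perevoznikova and Rakhmanov [11] gave a short construction of the extremal set; see [1, 12]. Komlov [8] recently found an error in Stahl's own existence proof and gave a correct proof for polar singular sets.

### 1.3. What is new

The contribution is the proof.

1. Section 4 proves the required Padé asymptotics by one application of Liouville's theorem. Junctions of arcs and singular points of any type are removable points, so they need no analysis. To my knowledge the gluing identity (6), on which this rests, is new.
2. Section 6 obtains (b) and (c) from one formula for the error. The interpolation points are found by taking a Laplacian, with no asymptotic theory of orthogonal polynomials.
3. Section 5 compares $J$ with logarithmic capacity directly, including for sets that are not symmetric about $\mathbb R$.

Section 2 is the known reduction. Section 3 is a streamlined form of the method of [11], included so that no part of Stahl's theory is assumed.

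Comparing the remainder on two branches is an idea used by Nuttall [10] and Suetin [17]. Limits of logarithmic errors on several sheets appear in [2]. Relations such as (5) between subharmonic limits are familiar from the work of Eremenko and Sodin [3].

### 1.4. Tools

We use only textbook facts [7, 13, 14].

**(T1) Equilibrium measures.** For a nonpolar compact set $L\subset\mathbb C$, let $\Omega_L$ be the unbounded component of $\mathbb C\setminus L$. Let $\omega_L$ be the unique probability measure on $L$ minimizing $I$, and put
$$\gamma_L=I(\omega_L)=-\log\operatorname{cap}L,\qquad g_L=\gamma_L-V^{\omega_L}.$$
These depend only on $\Omega_L$. The function $g_L$ is nonnegative and subharmonic. It is the Green function of $\Omega_L$ with pole at infinity, and it vanishes on the other complementary components and quasi-everywhere on $L$. It decreases when $L$ grows. Capacity is continuous along decreasing sequences of compact sets and is not increased by 1-Lipschitz maps.

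For a nondegenerate continuum $\Gamma$,
$$g_\Gamma(w)^2\le \frac{4\operatorname{dist}(w,\Gamma)}{\operatorname{diam}\Gamma}.\tag{1}$$
Indeed, let $\psi$ map the unit disc $\mathbb D$ conformally onto $\Omega_\Gamma\cup\{\infty\}$ with $\psi(0)=\infty$, and let $x\in\Gamma$. Koebe's growth theorem for $1/(\psi-x)$ gives
$$|\psi(s)-x|\ge\operatorname{cap}\Gamma\cdot\frac{(1-|s|)^2}{|s|}\ge\frac{\operatorname{diam}\Gamma}4\,\log^2|s|.$$

**(T2) Liouville's theorem** [13, §3.6]. Let $Z$ be a closed polar set, for example a countable compact set. Then $Z$ does not disconnect any domain, and a subharmonic function bounded above on $\mathbb C\setminus Z$ is constant.

**(T3) Compactness** [7, Theorem 4.1.9]. Let a sequence of subharmonic functions on a domain be locally uniformly bounded above. Then some subsequence either tends to $-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function.

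If subharmonic functions $u_n$ converge to $u$ in $L^1_{\rm loc}$, they are locally uniformly bounded above and their Riesz measures converge vaguely. If $u$ is continuous, then $u_n\le u+o(1)$ locally uniformly. Subharmonic functions that agree almost everywhere are equal.

**(T4) Convergence in capacity.** This means that, for each $\varepsilon>0$, the set where the error exceeds $\varepsilon$ has capacity tending to zero. If the compact set in question contains $\infty$, we first make it bounded by a Möbius map. The quantity $1/\log(d/\operatorname{cap})$ is subadditive on subsets of a set of diameter at most $d$ [13, §5.1]. Hence it suffices to check convergence in a neighbourhood of each point, with finitely many points excepted.

## 2. Passing to the disc

The map $j(w)=\frac12(w+1/w)$ takes $\mathbb D$ conformally onto $\overline{\mathbb C}\setminus E$ and the unit circle $\mathbb T$ onto $E$. Put
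$$A=j^{-1}(\Sigma)\cap\mathbb D,\qquad h(w)=\tfrac12\sum_{k\ge0}c_k(f)w^{-k}.$$
Then $h$ is holomorphic on $\{|w|\ge1\}\cup\{\infty\}$, and near $\mathbb T$
$$f(j(w))=h(w)+h(1/w).\tag{2}$$
The last term is holomorphic on $\overline{\mathbb D}$. So $h$ continues along every path in $\overline{\mathbb D}\setminus A$, with the same branching and the same poles as $f\circ j$.

Call a loop in $\overline{\mathbb D}\setminus A$ based at $1$ *bad* if continuation along it changes the germ of $h$. This depends only on the homotopy class of the loop. Bad loops exist because $f$ is multivalued.

Call a compact set $L\subset\mathbb D$ a *cut* if it meets every bad loop. Equivalently, $h$ is single-valued and meromorphic in $\Omega_L\setminus A$. For example, a disc $\{|w|\le r\}$ containing $A$, with $r<1$, is a cut. We need two observations.

- Let $\Phi$ be a homeomorphism of $\overline{\mathbb D}$ that is isotopic to the identity with $A\cup\mathbb T$ fixed. Then $\Phi$ preserves homotopy classes of loops, so it maps cuts to cuts.
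- By (2), every admissible set is $j(L)$ for a cut $L$ with connected complement. Conversely, for such a cut, $j(L)$ has connected complement and $f$ is single-valued and meromorphic off $j(L)\cup\Sigma$.

## 3. A cut of least capacity

**Proposition 1.** *There is a cut $S$ of least capacity with the following properties, where $g=g_S$.*

*(i) $S$ is a nonempty finite union of analytic arcs with connected complement. The function $g$ is continuous, and $S=\{g=0\}$.*

*(ii) With finitely many exceptions, each point of $S$ has a connected neighbourhood $B\subset\mathbb D\setminus A$ carrying a harmonic function $\varphi$ and meromorphic functions $h_+\not\equiv h_-$ such that*
$$g=|\varphi|\ \text{ in }B,\qquad h=h_\pm\ \text{ in }B_\pm:=\{\pm\varphi>0\}.$$

*Moreover, every cut of least capacity with connected complement contains such an $S$.*

**Proof.** *Step 1: existence.* Take cuts $L_k$ whose capacities tend to the infimum. We may assume that they lie in a fixed compact subset of $\mathbb D$. To see this, let $A\subset\{|w|\le r\}$ with $r<1$, and apply the 1-Lipschitz map
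$$te^{i\theta}\mapsto\min\bigl(t,\tfrac{t+r}2\bigr)e^{i\theta}.$$
On $L_k$ this map agrees with a radial homeomorphism of $\overline{\mathbb D}$ fixing $\{|w|\le r\}$ and $\mathbb T$, so the image is a cut. Filling in holes, we may also assume that each $L_k$ has connected complement.

By Hilbert's lemniscate theorem [13, §5.5], we can enlarge $L_k$ to a finite union of disjoint closed Jordan domains in $\mathbb D$. We do so within its $1/k$-neighbourhood, increasing its capacity by at most $1/k$. Now discard the domains that miss $A$. What remains is still a cut, because a loop can be pushed off such a domain without changing its homotopy class or meeting the other domains. Call it $L_k$ again.

For $a\in A$, let $\Gamma_k(a)$ be the domain containing $a$, or $\{a\}$ if there is none. Along a subsequence, each $\Gamma_k(a)$ converges in the Hausdorff metric to a connected compact set $\Gamma(a)\ni a$. Let $\Gamma$ be the union of those $\Gamma(a)$ that are not points. A bad loop meets every $L_k$ and avoids $A$, so it meets $\Gamma$. Thus $\Gamma$ is a nonempty cut.

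By (1) and monotonicity, $g_{L_k}\to0$ uniformly on $\Gamma$. The maximum principle gives $g_{L_k}\le g_\Gamma+o(1)$ in $\Omega_\Gamma$, and hence $\gamma_{L_k}\le\gamma_\Gamma+o(1)$. So $\Gamma$ has least capacity.

Put $S=\partial\Omega_\Gamma$. Then $S$ has empty interior. Since $\Omega_S=\Omega_\Gamma$, it is also a cut of least capacity. By (1), $g=g_S=g_\Gamma$ is continuous and vanishes on $S$.

If $L$ is a cut of least capacity with connected complement, we may start from $L_k=L$, with no radial map. The construction then gives $S\subset L$.

*Step 2: variation.* Write $\omega=\omega_S$ and $\alpha(w)=\prod_{a\in A}(w-a)$. Fix $\zeta\in\mathbb C\setminus S$. Let $\eta(w)$ be $\alpha(w)/(w-\zeta)$ times a smooth function that equals $1$ near $S$ and has compact support in $\mathbb D\setminus\{\zeta\}$.

For small $t\in\mathbb C$, the map $\Phi_t(w)=w+t\eta(w)$ is a diffeomorphism of $\overline{\mathbb D}$ fixing $A\cup\mathbb T$. Hence $\Phi_t(S)$ is a cut. Uniformly over probability measures $\sigma$ of finite energy on $S$,
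$$I(\Phi_{t*}\sigma)=I(\sigma)-\operatorname{Re}\bigl(t\kappa(\sigma)\bigr)+O(|t|^2),\qquad
\kappa(\sigma)=\iint\frac{\eta(x)-\eta(y)}{x-y}\,d\sigma(x)\,d\sigma(y).$$
The kernel of $\kappa$ is continuous on $S\times S$.

Choose $\sigma_t$ so that $\Phi_{t*}\sigma_t$ is the equilibrium measure of $\Phi_t(S)$. Minimality of $\operatorname{cap}S$ gives $I(\Phi_{t*}\sigma_t)\le I(\omega)$, so
$$0\le I(\sigma_t)-I(\omega)\le\operatorname{Re}\bigl(t\kappa(\sigma_t)\bigr)+O(|t|^2).$$
By lower semicontinuity of $I$ and uniqueness of $\omega$, we have $\sigma_t\to\omega$ weakly as $t\to0$. Divide by $|t|$ and let $t\to0$ along each ray. This gives $\kappa(\omega)=0$.

On $S$ we have $\eta(x)=\alpha(\zeta)/(x-\zeta)$ plus a polynomial in $x$ and $\zeta$. The equation $\kappa(\omega)=0$ therefore reads
$$\bigl(2\partial g(\zeta)\bigr)^2=\Bigl(\int\frac{d\omega(x)}{\zeta-x}\Bigr)^2=\frac{\beta(\zeta)}{\alpha(\zeta)},\qquad\zeta\notin S\cup A,\tag{3}$$
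where $\partial=\partial/\partial\zeta$ and $\beta$ is a polynomial. The behaviour at infinity shows that $\beta\not\equiv0$. Since $g$ would vanish on a bounded component of $\mathbb C\setminus S$, there is no such component. In particular, $S=\{g=0\}$.

*Step 3: local form.* Let $w_0\in S$ and $\xi(w)=\int_{w_0}^w\sqrt{\beta/\alpha}$.

Suppose first that $\alpha(w_0)\beta(w_0)\ne0$. Then $\xi$ maps a small neighbourhood $B$ of $w_0$ conformally onto a disc centred at $0$. On a component $O$ of $B\setminus S$, equation (3) gives $g=\pm\operatorname{Re}\xi+c$. Since $g>0$ on $O$ and $g=0$ on $B\cap\partial O$, the set $O$ is open and closed in the connected set $\{\pm\operatorname{Re}\xi+c>0\}$. So it equals that set, and $c\le0$ because $w_0\notin O$.

Two components with the same sign would overlap, and $S$ has no interior. Hence there is exactly one component of each sign, and both have $c=0$. Thus $g=|\varphi|$ in $B$, with $\varphi=\operatorname{Re}\xi$.

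Now suppose that $\alpha(w_0)\beta(w_0)=0$. Since $\beta/\alpha$ has at most a simple pole, $\xi=s^{m/2}$ for a local coordinate $s$ and an integer $m\ge1$. In a small slit disc about $w_0$, the previous case and (3) show that locally $g=|\operatorname{Re}\xi-c|$. The number $c$ is locally constant, hence constant, and letting $w\to w_0$ gives $c=0$. So near $w_0$ the set $S=\{s^m\le0\}$ consists of $m$ analytic arcs. Compactness now proves (i).

*Step 4: the jump.* In the first case of Step 3, $B$ is simply connected and misses $A$. So $h|_{B_\pm}$ continues to a meromorphic function $h_\pm$ in $B$. If $h_+\equiv h_-$, then $S\setminus B$ is a cut. It has least capacity, so its equilibrium measure is $\omega$, by uniqueness. Then $g$ is harmonic in $B$, which contradicts $g=|\operatorname{Re}\xi|$. This proves (ii). ∎

## 4. Padé asymptotics from Liouville's theorem

Fix $S$ as in Proposition 1, with $g=g_S$ and $\omega=\omega_S$. Let $Z$ consist of

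- the set $A$ and the exceptional points in (ii);
- the poles of $h$ in $\mathbb C\setminus(S\cup A)$;
- the remaining points of $S$ at which $h_+$ or $h_-$ has a pole.

The last two sets can accumulate only at the first, so $Z$ is a countable compact subset of $\mathbb D$. The set $\Omega=\mathbb C\setminus(S\cup Z)$ is a domain in which $h$ is holomorphic.

**Proposition 2.** *For infinitely many $n$, let $p_n$ and $q_n\not\equiv0$ be polynomials of degree at most $n$ such that*
$$R_n:=q_nh-p_n=O(w^{-n-1}),\qquad w\to\infty.$$
*After multiplying each pair $(p_n,q_n)$ by a suitable positive constant,*
$$\tfrac1n\log|q_n|\to g\ \text{ in }L^1_{\rm loc}(\mathbb C),\qquad
\tfrac1n\log|R_n|\to-g\ \text{ in }L^1_{\rm loc}(\Omega).\tag{4}$$

**Proof.** First normalize so that $\max_{\mathbb T}(|p_n|+|q_n|)=1$. By the maximum principle,

- $|q_n(w)|\le\max(1,|w|)^n$ in $\mathbb C$;
- $|R_n(w)|\le C|w|^{-n}$ for $|w|\ge1$;
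- $|q_n\tilde h-p_n|\le1+|\tilde h|$ for every local branch $\tilde h$ of $h$ in $\mathbb D$.

By (T3), any subsequence has a further subsequence along which
$$\tfrac1n\log|q_n|\to u\ \text{ in }\mathbb C,\qquad\tfrac1n\log|R_n|\to v\ \text{ in }\Omega.$$
We allow the limit $-\infty$, but the normalization on $\mathbb T$ prevents both limits from being $-\infty$. We have $u\le\log^+|w|$ and $v\le-\log^+|w|$, while $g-\log^+|w|$ is bounded. Therefore
$$\Psi=\max(u-g,\ v+g)$$
is subharmonic and bounded above in $\Omega$.

*We claim that $\Psi$ extends subharmonically across $S\setminus Z$.* Take a point of $S\setminus Z$ and a neighbourhood $B$ as in (ii), so small that $h_\pm$ are holomorphic in it. Along a further subsequence,
$$\tfrac1n\log|q_nh_\pm-p_n|\to v_\pm\ \text{ in }B,$$
where the limit $-\infty$ is again allowed. Clearly $v_\pm=v$ on $B_\pm$. Now
$$(q_nh_+-p_n)-(q_nh_--p_n)=q_n(h_+-h_-),\qquad h_+-h_-\not\equiv0.$$
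By the triangle inequality, each of $u,v_+,v_-$ is almost everywhere at most the maximum of the other two. Thus
$$\max(u,v_+)=\max(v_+,v_-)=\max(u,v_-)\tag{5}$$
almost everywhere in $B$, and hence everywhere in $B$.

On $B_+$ we have $g=\varphi>0$, so $v_+-\varphi\le v_++\varphi$. Inserting this smaller term and using (5), we get
$$\Psi=\max(u-\varphi,\ v_+-\varphi,\ v_++\varphi)=\max(v_--\varphi,\ v_+-\varphi,\ v_++\varphi).$$
Dropping the smaller term again gives
$$\boxed{\ \Psi=\max(v_++\varphi,\ v_--\varphi).\ }\tag{6}$$
The right side is unchanged if we exchange $v_+$ with $v_-$ and replace $\varphi$ by $-\varphi$. So (6) also holds on $B_-$. Since $\varphi$ is harmonic, the right side is subharmonic in all of $B$. These local extensions agree on overlaps because $S$ has zero area. This proves the claim.

Thus $\Psi$ is subharmonic and bounded above on $\mathbb C\setminus Z$. By (T2), it equals a constant $c$.

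Fix one neighbourhood $B$. Both terms in (6) are at most $c$, and one of them attains $c$. By the maximum principle that term is constant. By symmetry we may suppose that $v_++\varphi\equiv c$. Both $B_+$ and $B_-$ are nonempty, and:

- on $B_+$ we have $v+g=c$;
- on $B_-$ we have $v_+=c+g>c-g\ge v_-$, so (5) gives $u=v_+$, that is, $u-g=c$.

So both $v+g$ and $u-g$ attain their upper bound $c$ in the domain $\Omega$. Hence $v=c-g$ and $u=c+g$ in $\Omega$, which has full measure in $\mathbb C$.

Finally, let $\delta_n$ be the mean of $\frac1n\log|q_n|-g$ over $\mathbb D$, and multiply $(p_n,q_n)$ by $e^{-n\delta_n}$. Along our subsequence $\delta_n\to c$. After this rescaling, every subsequence has a further subsequence satisfying (4). This proves (4). ∎

Write $\chi(q)$ for the zero counting measure of $q$. Taking Laplacians in (4), and using $\deg q_n\le n$, we obtain
$$\tfrac1n\chi(q_n)\to\omega\quad\text{weakly on }\overline{\mathbb C}.\tag{7}$$

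Pairs $(p_n,q_n)$ as in Proposition 2 exist for every $n$ and can be taken real, since they solve $2n+1$ real homogeneous linear equations in $2n+2$ unknowns. By (7), the measure $\omega$ is determined by $h$ and is symmetric about $\mathbb R$. The same then holds for $g=I(\omega)-V^\omega$ and for $S=\{g=0\}$. With the last assertion of Proposition 1, this gives the following.

**Corollary 3.** *We have $g(\bar w)=g(w)$. The set $S$ is unique, and every cut of least capacity with connected complement contains it.*

## 5. The energy problem: proof of (a)

**Lemma 4.** *If $L$ is a cut with connected complement and $K=j(L)$, then*
$$J(K)\le\gamma_L+\log2.$$
*For $L=S$ equality holds, the balayage of $\lambda_K$ onto $K$ is $j_*\omega$, and*
$$G_K^{\lambda_K}(j(w))=g(w),\qquad|w|\le1.\tag{8}$$

**Proof.** The cut $L$ is nonpolar by Proposition 1. For $z=j(w)$ with $0<|w|\le1$, put
$$\Theta(z)=g_L(w)+g_L(1/w),\qquad U(z)=\tfrac12\bigl(g_L(1/w)+g_L(1/\bar w)\bigr).$$
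Both are well defined on $E$, where $\Theta=2U$.

Let $\nu=j_*\omega_L$. Since $g_L(0)\ge0$, the function $\log|t|$ is $\omega_L$-integrable, so $\log^+|z|$ is $\nu$-integrable. The identity $(w-t)(1/w-t)=2t\,(j(t)-j(w))$ shows that $\nu$ has finite energy and that $\Theta=\text{const}-V^\nu$. Off $E$,
$$2U-\Theta=g_L(1/\bar w)-g_L(w)=\log\frac1{|w|}+\int\log\Bigl|\frac{1-\bar wt}{w-t}\Bigr|\,d\omega_L(t)>0.\tag{9}$$

The function $U$ is continuous in $\mathbb C$ and harmonic off $E$. Near $E$ it dominates the harmonic function $\Theta/2$, with equality on $E$. So $U$ is subharmonic. At infinity $U=\log|2z|+\gamma_L+o(1)$, and therefore
$$U=\gamma_L+\log2-V^\mu$$
for a probability measure $\mu$ on $E$.

Put $W=\Theta-U=V^\mu-V^\nu+\text{const}$. Then
$$V^\mu+W=\gamma_L+\log2\ \text{ on }E,\qquad
W(j(w))=g_L(w)+\tfrac12\bigl(g_L(1/w)-g_L(1/\bar w)\bigr).\tag{10}$$
Let $m_k=\int t^k\,d\omega_L(t)$. Since $\int g_L\,d\omega_L=0$, expanding the logarithms gives
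$$\int W\,d\nu=\frac12\iint\log\Bigl|\frac{1-wt}{1-\bar wt}\Bigr|\,d\omega_L(t)\,d\omega_L(w)=\sum_{k\ge1}\frac{(\operatorname{Im}m_k)^2}{k}\ge0.$$

Let $\tilde\mu$ be the balayage of $\mu$ onto $K$. For bounded $K$ we have $V^{\mu-\tilde\mu}=G_K^\mu+\text{const}$, and $G^\mu_K=0$ quasi-everywhere on $K$. Measures of total mass zero have nonnegative energy, so
$$I(\mu-\nu)=\int G_K^\mu\,d\mu+I(\tilde\mu-\nu)\ge\int G_K^\mu\,d\mu.$$
The two outer expressions are invariant under $z\mapsto1/(z-z_0)$ for $z_0\notin E\cup K$. So the inequality also holds when $\infty\in K$. Consequently,
$$J(K)\le I(\mu)+I(\mu-\nu)=\int(V^\mu+W)\,d\mu-\int W\,d\nu\le\gamma_L+\log2.$$

Now let $L=S$. By symmetry and (10), $W(j(w))=g(w)$. So $W$ is continuous on the sphere and vanishes on $K$, and $W-V^\mu$ is harmonic in $\mathbb C\setminus K$. Hence $W=G_K^\mu$. The first identity in (10) now shows that $\mu=\lambda_K$ and $J(K)=\gamma_S+\log2$. Finally, $G_K^\mu=V^\mu-V^\nu+\text{const}$ says that $\nu$ is the balayage of $\mu$. ∎

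**Proof of (a).** Let $F$ be $j(S)$ together with the points of $\Sigma\setminus j(S)$ at which the single-valued branch of $f$ has an essential singularity. Then $F$ is admissible. Adding finitely many points does not change Green potentials. So for every admissible $K=j(L)$,
$$J(K)\le\gamma_L+\log2\le\gamma_S+\log2=J(F).$$

If equality holds, then $L$ has least capacity, and $L\supset S$ by Corollary 3. Uniqueness of the equilibrium measure gives $g_L=g$. This function is positive off $S$ and vanishes quasi-everywhere on $L$, so $L\setminus S$ is polar. Being admissible, $K$ also contains the essential singularities, so $K\supset F$. If $K$ is regular, then $g$ vanishes everywhere on $L$, and $K=j(S)=F$.

By (8) and Proposition 1(ii), near each nonexceptional point of $j(S)$ the function $G_F^\lambda$ is the absolute value of a harmonic function. Its two normal derivatives are therefore equal. ∎

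## 6. The approximants: proof of (b) and (c)

From now on, $G=G_F^\lambda$, and $\Theta$ is the function in the proof of Lemma 4 for $L=S$.

**Poles.** As in (2), write
$$F_n(j(w))=r_n(w)+r_n(1/w),\qquad r_n(w)=\tfrac12\sum_{k\ge0} c_k(F_n)w^{-k}.$$
This identity continues $r_n$ meromorphically into $\mathbb D$. So $r_n$ is rational, and its poles are the preimages in $\mathbb D$ of the poles of $F_n$, with the same multiplicities.

In lowest terms, $r_n=p_n/q_n$ with $\deg p_n\le\deg q_n\le n$. By the definition of $F_n$, we have $h-r_n=O(w^{-2n-1})$. Thus Proposition 2 applies, and we normalize $(p_n,q_n)$ so that (4) holds.

Applying $j$ to (7) shows that the poles of $F_n$ have limit distribution $j_*\omega$. By Lemma 4, this is the balayage of $\lambda$. It has no atom at infinity, so one may equally count only the zeros of the denominator of $F_n$.

Two possible functions $r_n$ would differ by a rational function of degree at most $2n$ with a zero of order at least $2n+1$. Hence $F_n$ is unique, and therefore real on $E$.

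**The error.** Let $\Omega'=\mathbb C\setminus j(S\cup Z)$. This is a domain containing $E$, and $\Theta$ is harmonic in it. For $z=j(w)\in\Omega'$ with $|w|\le1$, define
$$Q_n(z)=q_n(w)q_n(1/w),$$
$$H_n(z)=Q_n(z)\,(f-F_n)(z)=R_n(w)\,q_n(1/w)+R_n(1/w)\,q_n(w).\tag{11}$$
Here $Q_n$ and $Q_nF_n$ are polynomials in $z$, so $H_n$ is holomorphic in $\Omega'$. We claim that
$$\tfrac1n\log|Q_n|\to\Theta,\qquad\tfrac1n\log|H_n|\to\Theta-2G\qquad\text{in }L^1_{\rm loc}(\Omega').\tag{12}$$

Both sequences are locally uniformly bounded above, by (4). Any subsequence has a further subsequence along which (4) holds almost everywhere. Along it, the first limit in (12) holds almost everywhere. The two terms on the right of (11) have, almost everywhere, the exponential rates
$$g(1/w)-g(w)\qquad\text{and}\qquad g(w)-g(1/w).$$
By (9) and the symmetry of $g$, the first rate is strictly larger off $E$. It is therefore the rate of the sum, and by (8) it equals $\Theta-2G$. Now (T3) gives (12).

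**Interpolation points.** Taking Laplacians in (12) gives
$$\tfrac1{2n}\chi(H_n)\to\lambda\quad\text{vaguely in }\Omega'.\tag{13}$$
The real function $f-F_n\not\equiv0$ is orthogonal to all polynomials of degree at most $2n$ with respect to the Chebyshev weight. So it changes sign at least $2n+1$ times on $E$.

Let $\chi_n$ count any $2n+1$ or more of its zeros on $E$. Then $\chi_n\le\chi(H_n)$. By (13), the measures $\chi_n/(2n)$ have bounded mass, and each of their weak limit points is at most $\lambda$. Each limit point also has mass at least $1$, so it equals $\lambda$. This completes the proof of (c).

**Convergence in capacity.** We use a standard observation.

**Lemma 5.** *Suppose that functions $Y_n$ are holomorphic in a domain and that $\frac1n\log|Y_n|$ converges in $L^1_{\rm loc}$ to a harmonic function. Then it converges in capacity near each point.*

**Proof.** Take a disc $B$ whose closure lies in the domain. Let $b_n$ be the monic polynomial whose zeros are those of $Y_n$ in $B$. The Riesz measures tend to zero, so $d_n=\deg b_n=o(n)$. Hence $\frac1n\log|b_n|\to0$ in $L^1(B)$.

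The harmonic functions $\frac1n\log|Y_n/b_n|$ therefore converge to the given limit in $L^1(B)$, and so locally uniformly in $B$. Finally, $\frac1n\log|b_n|\le o(1)$ on $B$, and the lemniscate $\{|b_n|\le e^{-\varepsilon n}\}$ is either empty or has capacity $e^{-\varepsilon n/d_n}\to0$. ∎

Both limits in (12) are harmonic in $\Omega'\setminus E$. By Lemma 5,
$$\tfrac1n\log|f-F_n|=\tfrac1n\log|H_n|-\tfrac1n\log|Q_n|\longrightarrow-2G$$
in capacity near each point of $\Omega'\setminus E$.

A compact subset of $\overline{\mathbb C}\setminus F$ has only finitely many points outside $\Omega'$, since each of them is $\infty$, a point of $\Sigma$, or a pole of $f$. Also, $G$ is continuous on the sphere and positive off $F$. So (T4) gives the first assertion of (b).

Near $E$, Lemma 5 still applies to $Q_n$, while (T3) gives $\frac1n\log|H_n|\le\Theta-2G+o(1)$ uniformly. Since $G>0$ on $E$, it follows that $F_n\to f$ in capacity near $E$ as well. This proves (b), and with it the Theorem. ∎

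## References

1. A. I. Aptekarev and M. L. Yattselev, *Padé approximants for functions with branch points — strong asymptotics of Nuttall–Stahl polynomials*, Acta Math. 215 (2015), 217–280.
2. L. Baratchart, H. Stahl and M. Yattselev, *n-th root optimal rational approximants to functions with polar singular set*, arXiv:2405.16308.
3. A. Eremenko and M. Sodin, *Distribution of values of meromorphic functions and meromorphic curves from the standpoint of potential theory*, St. Petersburg Math. J. 3 (1992), 109–136.
4. K. O. Geddes, *Block structure in the Chebyshev–Padé table*, SIAM J. Numer. Anal. 18 (1981), 844–861.
5. A. A. Gonchar and E. A. Rakhmanov, *Equilibrium distributions and degree of rational approximation of analytic functions*, Mat. Sb. 134(176) (1987), 306–352.
6. A. A. Gonchar, E. A. Rakhmanov and S. P. Suetin, *Padé–Chebyshev approximants of multivalued analytic functions, variation of equilibrium energy, and the S-property of stationary compact sets*, Russian Math. Surveys 66:6 (2011), 1015–1048. Theorem and section numbers refer to the preprint arXiv:1012.0170.
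7. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
8. A. V. Komlov, *Existence of a "maximal" domain of meromorphy for an analytic function outside a polar compact set*, arXiv:2608.26497.
9. A. Martínez-Finkelshtein, E. A. Rakhmanov and S. P. Suetin, *Variation of the equilibrium energy and the S-property of stationary compact sets*, Sb. Math. 202:12 (2011), 1831–1852.
10. J. Nuttall, *Asymptotics of diagonal Hermite–Padé polynomials*, J. Approx. Theory 42 (1984), 299–386.
11. E. A. Perevoznikova and E. A. Rakhmanov, *Variation of the equilibrium energy and the S-property of compacta of minimal capacity*, unpublished preprint, 1994.
12. E. A. Rakhmanov, *Orthogonal polynomials and S-curves*, arXiv:1112.5713.
13. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
14. E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
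15. H. Stahl, *Orthogonal polynomials with complex-valued weight function I, II*, Constr. Approx. 2 (1986), 225–240, 241–251.
16. H. Stahl, *The convergence of Padé approximants to functions with branch points*, J. Approx. Theory 91 (1997), 139–204.
17. S. P. Suetin, *A direct proof of Stahl's theorem for a generic class of algebraic functions*, Sb. Math. 213:11 (2022), 1582–1596; arXiv:2108.00339.
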